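\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Ratliff-Rush filtration and the third Hilbert coefficient]{Ratliff-Rush filtration and the third Hilbert coefficient of integrally closed ideals: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13H10, 13D40, 13A30, 13B22}
\keywords{Hilbert coefficients, Ratliff-Rush filtration, integral closure, reduction number}

\begin{document}

\begin{abstract}
Saloni and Yadav proved three upper bounds for the Hilbert coefficient $e_3(I)$ of an integrally closed $\m$-primary ideal in a Cohen-Macaulay local ring of dimension $d\geq 3$, and related the cases of equality to the Ratliff-Rush filtration of $I$. We deduce their whole theorem from one identity whose terms are non-negative. The proof needs neither local cohomology nor Rossi's bound for the reduction number. It also determines all cases of equality in dimension three and sharpens their bound for $r_J(I)$.
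\end{abstract}

\maketitle

\section{Introduction}

Rossi \cite{r} bounded the reduction number of an $\m$-primary ideal in a two dimensional Cohen-Macaulay local ring by a linear expression in its colength and its first two Hilbert coefficients. While studying this bound in dimension three, Saloni and Yadav \cite{sy} found upper bounds for $e_3(I)$ whose extremal cases are governed by the Ratliff-Rush filtration. The purpose of this paper is to give a short and elementary proof of their theorem.

In what follows, $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d$ whose residue field is infinite, and $I$ is an $\m$-primary ideal. The Hilbert coefficients $e_i=e_i(I)$ are defined by
\[
\ell(R/I^{n+1})=\sum_{i=0}^d(-1)^ie_i\binom{n+d-i}{d-i}\qquad (n\gg0).
\]
For a minimal reduction $J$ of $I$, the {\it reduction number} $r_J(I)$ is the least $n\geq0$ with $I^{n+1}=JI^n$. We abbreviate
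\[
\sigma=e_1(I)-e_0(I)+\ell(R/I),\qquad \delta=e_2(I)-e_1(I)+e_0(I)-\ell(R/I).
\]
The {\it Ratliff-Rush filtration} of $I$ consists of the ideals $\wt{I^n}=\bigcup_{k\geq0}(I^{n+k}:I^k)$. Following Puthenpurakal \cite{put}, it {\it behaves well modulo} a superficial element $x$ if $\wt{I^n}R'=\wt{I^nR'}$ for all $n$, where $R'=R/(x)$. It behaves well modulo a superficial sequence $x_1,\ldots,x_s$ if, for each $i$, the filtration of $I/(x_1,\ldots,x_{i-1})$ behaves well modulo $x_i$.

Narita \cite{na} showed that $e_2$ is never negative, whereas $e_3$ can be. For integrally closed ideals, Itoh \cite{itoh95} proved that $\delta\geq0$. The theorem of Saloni and Yadav bounds $e_3$ by three multiples of $\delta$, which we state together.

\begin{theorem}[{\cite[Theorem 1.2]{sy}}]\label{main}
Let $d\geq3$, let $I$ be integrally closed and let $J$ be a minimal reduction of $I$. Let $N$ be any one of the numbers
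\[
r_J(I)-1,\qquad e_1(I)-e_0(I)+\ell(R/I),\qquad e_2(I)-1.
\]
Then
\begin{equation}\label{bound}
e_3(I)\leq\frac N2\big(e_2(I)-e_1(I)+e_0(I)-\ell(R/I)\big).
\end{equation}
If $d=3$ and \eqref{bound} is an equality, then the Ratliff-Rush filtration of $I$ behaves well modulo a superficial element. Conversely, for any $d\geq 3$, if it behaves well modulo a superficial sequence $x_1,\ldots,x_{d-2}$ and $N\leq2$, then \eqref{bound} is an equality.
\end{theorem}

The proof in \cite{sy} passes to a two dimensional quotient of $R$, with Ratliff-Rush filtration $\{F_n\}$, and compares weighted sums of the lengths $v_n=\ell(F_{n+1}/JF_n)$. We keep this plan. To carry it out, \cite{sy} uses the local cohomology of the non-finitely generated module $\bigoplus_nR/I^{n+1}$ \cite{put}, formulas for Hilbert coefficients from \cite{hm,put,rv}, a comparison of reduction numbers \cite{ms,rs}, Rossi's bound \cite{r}, and Itoh's theorem on specializing integrally closed ideals \cite[Lemma 11]{itoh95}. Here three short arguments replace these results.
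\begin{enumerate}
\item We take Ratliff-Rush closures {\it before} dividing by the last superficial element. Two short exact sequences then give $e_1,e_2,e_3$ at once, and the correction term in $e_3$ is by definition the failure of good behaviour (Proposition \ref{formula}).
\item The sequence $v_n$ has no gaps: once it vanishes, it stays zero (Lemma \ref{nogap}). This replaces Rossi's bound and treats the three values of $N$ simultaneously.
\item We do not keep $I$ integrally closed in the quotient. We only keep one graded map injective, which prime avoidance achieves inside the given reduction $J$ (Lemma \ref{choice}).
\end{enumerate}
Apart from textbook facts, the only input is the classical intersection theorem of Huneke and Itoh. An elementary proof of it is appended for completeness.

Among later works, \cite{sy2} treats filtrations and higher coefficients, again using local cohomology. Priya and Sahoo \cite{ps} study the cases $\delta=0,1$; for $\delta=0$ they find the sign of the correction term by counting lengths in a five term exact sequence. Kumashiro \cite{ku} has recently proved Rossi's bound in every dimension in equicharacteristic zero. Our proof uses none of these results and holds in any characteristic.

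Section \ref{notation} fixes the notation. Steps (1) and (2) occupy Section \ref{rr}. Section \ref{bounds} contains step (3) and the proof of Theorem \ref{main}. Section \ref{applications} records some refinements that come out of the same formulas.

\section{Notation}\label{notation}

{\bf I.} Let $G(I)=\bigoplus_{n\geq0}I^n/I^{n+1}$. An element $x\in I$ is {\it superficial} if its class in $I/I^2$ is a nonzerodivisor on $G(I)$ in all large degrees. We use the following standard facts for $d\geq1$; see \cite{rv} and \cite[Chapter 8]{sh}. A superficial element $x$ is regular, $I^{n+1}:x=I^n$ for $n\gg0$, and $e_i(I/(x))=e_i(I)$ for $i<d$. A superficial sequence can be extended to one of length $d$, which is a regular sequence and generates a minimal reduction. Finally, $I\wt{I^n}\subseteq\wt{I^{n+1}}$ for all $n$, and
\begin{equation}\label{colon}
\wt{I^n}=I^n\ \text{ for } n\gg0,\qquad \wt{I^{n+1}}:x=\wt{I^n}\ \text{ for all } n.
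\end{equation}
Here $\wt{I^n}=R$ for $n\leq0$.

{\bf II.} Let $d\geq3$, and let $x_1,\ldots,x_d$ be a superficial sequence generating $J$. We call its last three elements $x,y,z$ and put
\[
B=R/(x_1,\ldots,x_{d-3}),\qquad A=B/xB,\qquad E_n=\wt{I^nB},\qquad F_n=\wt{I^nA}.
\]
Thus $\dim B=3$, $\dim A=2$, $JA=(y,z)A$ and $E_nA\subseteq F_n$. For $n\geq0$ set
\[
v_n=\ell(F_{n+1}/JF_n),\qquad u_n=\ell(F_n/E_nA).
\]
Both vanish for $n\gg0$ by \eqref{colon}. We also set
\[
u=\sum_{n}u_n,\qquad c=\ell(F_1/IA).
\]
By definition, $u=0$ if and only if the Ratliff-Rush filtration of $IB$ behaves well modulo $x$.

{\bf III.} A bar over an ideal denotes integral closure. The intersection theorem of Huneke \cite[Theorem 4.7]{hu} and Itoh \cite[Theorem 1]{itoh88} gives, for every parameter ideal $J$ of $R$,
\begin{equation}\label{HI}
J^n\cap\overline{J^{n+1}}=\overline JJ^n\qquad(n\geq0).
\end{equation}
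See Appendix \ref{appendix} for a proof.

\section{Ratliff-Rush filtration and Hilbert coefficients}\label{rr}

In this section $d\geq3$, the ideal $I$ need not be integrally closed, and the superficial sequence is arbitrary. The expressions for $e_1$ and $e_2$ below are well known \cite{hm,rv}, and the one for $e_3$ is a form of \cite[Lemma 3.6]{sy}. The first exact sequence in the proof is the one behind Huneke's fundamental lemma \cite{hu}.

\begin{proposition}\label{formula}
We have
\[
e_1=\sum_{n\geq0}v_n,\qquad e_2=\sum_{n\geq1}nv_n,\qquad e_3=\sum_{n\geq2}\binom n2v_n-u,
\]
\[
\sigma=\sum_{n\geq1}v_n+c,\qquad \delta=\sum_{n\geq2}(n-1)v_n-c.
\]
\end{proposition}

\begin{proof}
By \eqref{colon}, and because $y,z$ is a regular sequence on $A$, the sequences
\[
0\to A/F_{n-1}\xrightarrow{(-z,\,y)}(A/F_n)^2\xrightarrow{(y,\,z)}JA/JF_n\to0,
\]
\[
0\to B/E_n\xrightarrow{\ x\ }B/E_{n+1}\to A/E_{n+1}A\to0
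\]
are exact for $n\geq0$. Taking lengths gives
\begin{align*}
\ell(A/F_{n+1})-2\ell(A/F_n)+\ell(A/F_{n-1})&=\ell(R/J)-v_n,\\
\ell(B/E_{n+1})-\ell(B/E_n)&=\ell(A/F_{n+1})+u_{n+1}.
\end{align*}
In terms of generating functions,
\[
\sum_{n\geq0}\ell(B/E_{n+1})t^n=\frac{\ell(R/J)}{(1-t)^4}-\frac{\sum_{n\geq0}v_nt^n}{(1-t)^3}+\frac{\sum_{n\geq0}u_{n+1}t^n}{1-t}.
\]
Since $E_n=I^nB$ for $n\gg0$, the left side differs from $\sum_{i=0}^3(-1)^ie_i(1-t)^{i-4}$ by a polynomial. Expanding at $t=1$ gives $e_0=\ell(R/J)$ and the formulas for $e_1,e_2,e_3$. The other two follow from $v_0=e_0-\ell(R/I)+c$ and $\delta=e_2-\sigma$.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.1]{sy}}]\label{lower}
If the Ratliff-Rush filtration of $I$ behaves well modulo a superficial sequence $x_1,\ldots,x_{d-2}$, then $e_3\geq\delta$.
\end{corollary}

\begin{proof}
Extend the sequence to length $d$. Then $u=0$, $c\geq0$ and $\binom n2\geq n-1$.
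\end{proof}

The first case of the next lemma is due to Rossi and Swanson \cite[Proposition 4.5]{rs}; see also \cite[Proposition 2.4]{mafi} and \cite{ms}. The analogue of the second case for ideals with a principal reduction is also in \cite{rs}. Our observation is that a colon argument of the kind used there covers both cases in dimension two.

\begin{lemma}\label{nogap}
Let $n\geq0$. If $I^{n+1}=JI^n$, or if $v_n=0$, then $v_m=0$ for all $m\geq n$.
\end{lemma}

\begin{proof}
Put $L=I^nA$ in the first case and $L=F_n$ in the second. In both cases $I^nA\subseteq L\subseteq F_n$ and $IL=JL$; in the second this is because $IF_n\subseteq F_{n+1}=JF_n$. Hence $I^{n+j}A\subseteq I^jL=J^jL\subseteq J^jF_n$ for all $j\geq 0$.

Let $m\geq n$ and $a\in F_{m+1}$. For $k\gg0$,
\[
az^k\in I^{m+1+k}A\subseteq J^{k+1}F_m\subseteq z^{k+1}F_m+yA.
\]
As $z$ is regular on $A/yA$, we get $a=zb+yb'$ with $b\in F_m$ and $b'\in A$. Then $yb'\in F_{m+1}$, so $b'\in F_m$ by \eqref{colon}. Thus $a\in JF_m$.
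\end{proof}

\section{The three bounds for $e_3(I)$}\label{bounds}

Integral closedness is needed only to remove the term $c$ from Proposition \ref{formula}.

\begin{lemma}\label{choice}
Let $d\geq 3$ and let $I$ be integrally closed. Then every minimal reduction $J$ of $I$ is generated by a superficial sequence for which $c=0$.
\end{lemma}

\begin{proof}
Since $J$ is generated by a regular sequence, $P=\bigoplus_{n\geq0}J^n/IJ^n$ is a polynomial ring over $R/I$, with the classes of any minimal generators of $J$ as variables. The natural map $\varphi_R:P\to G=G(I)$ makes $G$ a finite $P$-module. It is injective by \eqref{HI}, because $I^{n+1}\subseteq\overline{J^{n+1}}$ and $\overline J=I$.

As $R/\m$ is infinite, we can choose $x_1\in J\setminus\m J$ whose class $X\in P_1$ avoids those associated primes of the $P$-modules $G$ and $G/P$ which do not contain $P_1$. Then $X$ is a nonzerodivisor on both modules in large degrees. So $x_1$ is superficial and, by the snake lemma, $P/XP\to G/XG$ is injective in large degrees. Moreover $G/XG$ agrees with $G(I/(x_1))$ in large degrees, since $(x_1)\cap I^n=x_1I^{n-1}$ for $n\gg0$. Hence the kernel of
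\[
\varphi_{R/(x_1)}:P/XP\to G(I/(x_1))
\]
vanishes in large degrees. This kernel is a homogeneous ideal of a polynomial ring, so it is zero as long as a variable remains.

The last paragraph used only the injectivity of $\varphi_R$, so it can be repeated. We obtain a superficial sequence $x_1,\ldots,x_d$ generating $J$ such that $\varphi_A$ is injective. If $a\in F_1$, then $az^k\in I^{k+1}A$ for some $k$. This says that $\varphi_A$ kills $(a+IA)Z^k$, where $Z$ is the variable given by $z$. Therefore $a\in IA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose generators of $J$ as in Lemma \ref{choice}. Proposition \ref{formula} gives $\delta=\sum_{n\geq2}(n-1)v_n\geq0$ and
\begin{equation}\label{identity}
\frac N2\,\delta-e_3=u+\frac12\sum_{n\geq2}(N-n)(n-1)v_n.
\end{equation}
Suppose $n\geq2$ and $v_n\neq0$. By Lemma \ref{nogap}, $n\leq r_J(I)-1$ and $v_1,\ldots,v_n$ are all positive. Consequently
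\[
\sigma\geq v_1+\cdots+v_n\geq n\qquad\text{and}\qquad e_2\geq v_1+nv_n\geq n+1.
\]
So $n\leq N$ for each of the three choices of $N$, and every term on the right of \eqref{identity} is non-negative. This proves \eqref{bound}.

Equality forces $u=0$. When $d=3$ we have $B=R$, so this says that the Ratliff-Rush filtration of $I$ behaves well modulo $x_1$.

Finally, suppose that $N\leq2$ and that the filtration behaves well modulo some superficial sequence of length $d-2$, not necessarily the one chosen above. Corollary \ref{lower}, \eqref{bound} and $\delta\geq0$ give $\delta\leq e_3\leq\frac N2\delta\leq\delta$. Hence \eqref{bound} is an equality.
\end{proof}

\section{Applications}\label{applications}

We keep the hypotheses of Theorem \ref{main} and the sequence given by Lemma \ref{choice}.

{\bf I.} The absence of gaps shows that the restriction $N\leq2$ in Theorem \ref{main} is necessary unless $\delta=0$. It also bounds $e_3$ in terms of $\delta$ alone.

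\begin{corollary}\label{equality}
\begin{enumerate}
\item If \eqref{bound} is an equality, then $\delta=0$ or $N=2$.
\item Let $d=3$, and suppose that $\delta=0$ or $N=2$. Then \eqref{bound} is an equality if and only if the Ratliff-Rush filtration of $I$ behaves well modulo a superficial element.
\item $e_3\leq\frac14\big(1+\sqrt{1+8\delta}\big)\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $\delta>0$, then $v_2>0$ by Lemma \ref{nogap}. So the term with $n=2$ in \eqref{identity} vanishes only if $N=2$.

(2) Good behaviour gives $\delta\leq e_3\leq\frac N2\delta=\delta$. The other implication is in Theorem \ref{main}.

(3) If $n\geq2$ and $v_n\neq0$, then $\delta\geq1+2+\cdots+(n-1)$ by Lemma \ref{nogap}, that is, $n\leq\frac12(1+\sqrt{1+8\delta})$. Identity \eqref{identity} holds for every real $N$, and we apply it to this number.
\end{proof}

\begin{example}
The normal ideal of \cite[Example 3.2]{cpr}, discussed in \cite[Example 4.6]{sy}, has $d=3$, $r_J(I)=3$ and Hilbert series $(31+43t+t^2+t^3)/(1-t)^3$. Thus $\sigma=3$, $e_2=4$ and $\delta=e_3=1$. Proposition \ref{formula} forces $v_1=2$, $v_2=1$, $v_n=0$ for $n\geq3$, and $u=0$. The three values of $N$ are $2,3,3$, and only the first gives equality, in agreement with Corollary \ref{equality}.
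\end{example}

{\bf II.} The number $u$ also controls the reduction number. For this application only, we use the inequality
\begin{equation}\label{rossi}
r_J(I)\leq\sum_{n\geq0}\ell\big(\wt{I^{n+1}}/J\wt{I^n}\big)-e_0+\ell(R/I)+1
\end{equation}
from the proof of \cite[Theorem 1.3]{r}, which holds for every $\m$-primary ideal when $d\geq1$. Since $e_2\geq0$ and $\delta\geq0$, the next result implies the bound $r_J(I)\leq\sigma+1+e_2\delta-e_3$ of \cite[Theorem 1.3]{sy}.

\begin{corollary}
If $\depth G(I)\geq d-3$, then
\[
r_J(I)\leq\sigma+1+u\leq\sigma+1+\frac{e_2-1}{2}\,\delta-e_3.
\]
\end{corollary}

\begin{proof}
By the depth hypothesis, the initial forms of $x_1,\ldots,x_{d-3}$ are a regular sequence on $G(I)$. Hence $(x_1,\ldots,x_{d-3})\cap I^{n+1}\subseteq JI^n$ for all $n$, and $r_J(I)=r_{JB}(IB)$. By \eqref{colon}, $E_{n+1}\cap xB=xE_n\subseteq JE_n$, so
\begin{align*}
\ell(E_{n+1}/JE_n)&=\ell(E_{n+1}A/JE_nA)\\
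&=v_n+\ell(JF_n/JE_nA)-u_{n+1}\leq v_n+2u_n-u_{n+1}.
\end{align*}
The inequality holds because $JA$ has two generators. The sum of the right side over $n\geq0$ is $e_1+u$. Now \eqref{rossi}, applied to $IB$, gives the first bound, and \eqref{identity} with $N=e_2-1$ gives the second.
\end{proof}

\appendix
\section{The Huneke-Itoh intersection theorem}\label{appendix}

Proofs of \eqref{HI} can be found in \cite{hu,itoh88,hoU}. The one below uses a weighted form of the asymptotic order function of Samuel and Rees.

Let $J=(x_1,\ldots,x_d)$ be a parameter ideal, and write $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$. For $w\in[1,\infty)^d$ and $s\in\mathbb R$, let $M_w(s)$ be the ideal generated by the $x^\alpha$ with $w\cdot\alpha\geq s$. Put
\[
o_w(a)=\sup\{s\mid a\in M_w(s)\},\qquad \nu_w(a)=\lim_{m\to\infty}o_w(a^m)/m.
\]
The limit exists in $[0,\infty]$ because $o_w(ab)\geq o_w(a)+o_w(b)$. We call $\nu_w(a)$ the {\it value} of $a$. It has the following properties.
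\begin{itemize}
\item[(a)] $\nu_w(a\pm b)\geq\min\{\nu_w(a),\nu_w(b)\}$. Indeed, for $s$ below this minimum there is a constant $C$ with $o_w(a^i),o_w(b^i)\geq is-C$ for all $i$, and then $o_w((a\pm b)^m)\geq ms-2C$. It follows that if the terms of a finite sum have distinct values, the value of the sum is the least of them.
\item[(b)] $\nu_w(ax^\alpha)=\nu_w(a)+w\cdot\alpha$. This follows from $M_w(s):x_i=M_w(s-w_i)$, an instance of the standard fact that colons of monomial ideals in a regular sequence of a local ring are computed as for variables; see \cite{ks}.
\item[(c)] If $w\leq w'\leq\lambda w$ coordinatewise, then $\nu_w\leq\nu_{w'}\leq\lambda\nu_w$, by definition.
\item[(d)] For $\mathbf 1=(1,\ldots,1)$ and an integer $k\geq1$, we have $\nu_{\mathbf1}(a)\geq k$ if and only if $a\in\overline{J^k}$ \cite[Corollary 6.9.1]{sh}.
\end{itemize}

\begin{proof}[Proof of \eqref{HI}]
The inclusion $\supseteq$ is clear. Let $f=\sum_{|\alpha|=n}a_\alpha x^\alpha\in\overline{J^{n+1}}$. Subtract from $f$ the terms with $a_\alpha\in\overline J$, and suppose that some terms remain. For $w=\mathbf1$ each of them has value less than $n+1$, by (b) and (d).

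For $i=1,\ldots,d$ in turn, raise $w_i$ from $1$ to $1+\varepsilon_i$. By (c), we can take $\varepsilon_i>0$ so small that the values of the terms stay below $n+1$ and unequal values stay unequal. Then $\nu_w(a_\alpha)<1$ throughout, so by (b) and (c) the $i$-th step increases the value of $a_\alpha x^\alpha$ by an amount in $[\varepsilon_i\alpha_i,\varepsilon_i(\alpha_i+1))$. This step therefore breaks every tie between terms with different exponents $\alpha_i$.

After $d$ steps the terms have distinct values, and (a) gives $\nu_w(f)<n+1$. But $\nu_w(f)\geq\nu_{\mathbf1}(f)\geq n+1$ by (c) and (d), a contradiction.
\end{proof}

\end{document}
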